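\documentclass[a4paper,11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{conjecture}[definition]{Conjecture}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\rplus}{+_{\R}}
\newcommand{\D}{\Delta}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The exact size of restricted sumsets with one forbidden pair per element}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A,B\subseteq\Fp$ satisfy $2\le |B|\le|A|$ and $|A|+|B|\le p$. Forbid one partner in $A$ for each element of $B$, and let $A\rplus B$ be the set of sums of the remaining pairs. For every sufficiently large prime $p$ and all such sizes, we show that the minimum of $|A\rplus B|$ is exactly $|A|+|B|-3-\lambda$, where $\lambda$ is the largest integer with $\lambda(\lambda+p-|A|-|B|+3)\le|B|-2$. In particular, the Erd\H{o}s--Heilbronn bound $|A|+|B|-3$ holds for all choices precisely when $|A|+2|B|\le p+5$. This proves a conjecture of Ouyang for all but finitely many primes.

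When each element of $B$ has at most $\D$ forbidden partners, we prove the bound $|A|+|B|-3\D$ for large $p$, provided that $|A|+2|B|\le p$ and $(\D+2)|B|\le p$. We also disprove Ouyang's conjecture that the loss in the integers is at most $5\D/2+1$, by constructing examples with loss $18\D/7-O(1)$.
\end{abstract}

\section{Introduction}

For non-empty subsets $A,B$ of the prime field $\Fp$, the Cauchy--Davenport theorem gives $|A+B|\ge\min\{p,|A|+|B|-1\}$. Erd\H{o}s and Heilbronn asked how much is lost if only sums of distinct elements are counted. The answer is that the bound drops by $2$. This was proved by Dias da Silva and Hamidoune~\cite{DH} for $A=B$ and by Alon, Nathanson and Ruzsa~\cite{ANR} in general. Both proofs use the algebraic form of the forbidden relation. Lev~\cite{Lev} began the study of relations with no such form.

\begin{definition}[Restricted sumset]
For $\R\subseteq A\times B$, put $A\rplus B=\{x+y: x\in A,\ y\in B,\ (x,y)\notin\R\}$. We say that $\R$ has \emph{degree at most $\D$ on $B$} if each element of $B$ belongs to at most $\D$ pairs of $\R$. A function $B\to A$ is regarded as a relation of degree $1$ on $B$.
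\end{definition}

Lev's bounds for general $\R$ lose a term of order $\sqrt{|\R|}$. Bollob\'as, Leader and Tiba~\cite{BLT} showed that a bounded number of translates often attain the Cauchy--Davenport bound, which gives a loss of $O(\D)$. Fox, Luo, Pham and Zhou~\cite{FLPZ} showed that three translates suffice for sets of small density. Building on~\cite{BLT}, Ouyang~\cite{Ouy} proved Lev's conjectured bound for matchings when $|A|+|B|\le(1-\varepsilon)p$ and $p$ is large. He also treated degree conditions on one side only.

\begin{theorem}[{\cite[Theorem 1.6(i)]{Ouy}}]\label{thm:ouy}
For $\varepsilon>0$ and $\D\ge1$ there is $c_\varepsilon>0$ such that the following holds for large $p$. If $|B|\le|A|$, $|A|+|B|\le(1-\varepsilon)p$, $|B|\le c_\varepsilon p$, and $\R$ has degree at most $\D$ on $B$, then $|A\rplus B|\ge|A|+|B|-3\D$.
\end{theorem}

The value of $c_\varepsilon$ obtained there is extremely small, already for $\D=1$. Ouyang made two conjectures about the true situation.

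\begin{conjecture}[{\cite[Conjecture 1.13]{Ouy}}]\label{conj:Fp}
If $A,B\subseteq\Fp$, $|B|\le|A|$ and $|A|+2|B|\le p$, then $|A\rplus B|\ge|A|+|B|-3$ for every function $\R\colon B\to A$.
\end{conjecture}

\begin{conjecture}[{\cite[Conjecture 1.10]{Ouy}}]\label{conj:Z}
If $A,B\subseteq\Z$ are finite, $|B|\le|A|$, and $\R$ has degree at most $\D$ on $B$, then $|A\rplus B|\ge|A|+|B|-1-\lfloor5\D/2\rfloor$.
\end{conjecture}

He noted that the first was open even with $|A|+2|B|$ replaced by $|A|+\gamma|B|$ for a constant $\gamma$.

\subsection{Results}

Our main theorem determines the minimum for functions throughout the range $|A|+|B|\le p$.

\begin{theorem}[$\Fp$ case, functions]\label{thm:exact}
There is an absolute constant $p_0$ with the following property. Let $p\ge p_0$ be prime, let $2\le b\le a$ and $a+b\le p$, and let $\lambda$ be the largest integer such that
\[
\lambda\,(\lambda+p-a-b+3)\le b-2 .
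\]
Then the minimum of $|A\rplus B|$, over all $A,B\subseteq\Fp$ with $|A|=a$, $|B|=b$ and all functions $\R\colon B\to A$, equals $a+b-3-\lambda$.
\end{theorem}

We have $\lambda=0$ exactly when $a+2b\le p+5$. Beyond this threshold the loss grows, and at $a+b=p$ the minimum is $p-\lfloor\sqrt{b+1/4}+3/2\rfloor$.

\begin{corollary}\label{cor:conj}
Conjecture~\ref{conj:Fp} holds for every prime $p\ge p_0$. With $|A|+2|B|$ replaced by $|A|+p_0|B|$, it holds for every prime.
\end{corollary}

For larger degrees, we replace the two density conditions of Theorem~\ref{thm:ouy} by explicit linear ones.

\begin{theorem}[$\Fp$ case, degree $\D$]\label{thm:delta}
Let $\D\ge1$ and let $p\ge p_0(\D)$ be prime. Suppose that non-empty sets $A,B\subseteq\Fp$ satisfy $|B|\le|A|$, $|A|+2|B|\le p$ and $(\D+2)|B|\le p$. If $\R$ has degree at most $\D$ on $B$, then $|A\rplus B|\ge|A|+|B|-3\D$.
\end{theorem}

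The second conjecture turns out to be false.

\begin{theorem}[$\Z$ case]\label{thm:Z}
For every $\D\ge4$ there are arbitrarily large sets $A,B\subseteq\Z$ with $|A|=|B|$, and a relation $\R$ of degree at most $\D$ on $B$, such that
\[
|A\rplus B|=|A|+|B|-1-2\D-2\Big\lfloor\frac{2\D-1}{7}\Big\rfloor .
\]
In particular, Conjecture~\ref{conj:Z} fails for $\D=11$ and for all $\D\ge29$.
\end{theorem}

To prove the lower bounds we treat the set of missing sums as a third summand, in the manner of Vosper duality (see~\cite{CGG}), and count solutions of a linear equation. Both bounds follow from the next statement.

\begin{theorem}\label{thm:count}
Let $\D\ge1$ and let $p\ge p_0(\D)$ be prime. Let $A,B,C\subseteq\Fp$ be non-empty sets of sizes $a,b,c$, with $b,c\le a$ and $a+b\le p+\D$. Assume that $\D=1$ or $(\D+2)b\le p$. Let $T$ be the number of solutions of
\[
x+y+z=0,\qquad (x,y,z)\in A\times B\times C,
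\]
and put $d=a+b+c-p$. If each $y\in B$ occurs in at most $\D$ solutions, then
\begin{equation}\label{eq:main}
T\ge c\,(d-1-2\D)+2\D .
\end{equation}
\end{theorem}

The advantage of \eqref{eq:main} is that it allows induction on $C$. In a minimal counterexample no element of $C$ occurs in many solutions. From this we show that $B$ and one of the other two sets can be lifted to $\Z$, where \eqref{eq:main} is easy.

\paragraph{Notations.}
We write $jX$ for the $j$-fold sumset of $X$. Intervals consist of integers or of their residues. For $X\subseteq\Fp$, let $\operatorname{diam}X$ be the least $m$ such that $X$ lies in a translate of $[0,m]$. For sets $A,B,C$ as above, a \emph{solution} is a triple counted by $T$. The \emph{degree} of an element of one of the sets is the number of solutions using it in the corresponding coordinate. Degrees are unchanged if we dilate all three sets by the same non-zero factor, or translate them by amounts with sum zero.

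\paragraph{Paper organization.}
Section~\ref{sec:prelim} lists the known results that we use. Section~\ref{sec:proofs} contains the lower bounds and Section~\ref{sec:constr} the constructions.

\section{Preliminaries}\label{sec:prelim}

Besides the Cauchy--Davenport theorem, we need the following three theorems.

\begin{theorem}[Pollard~\cite{Pol}]\label{thm:pollard}
Let $X,Y\subseteq\Fp$, and let $r(s)$ be the number of pairs in $X\times Y$ with sum $s$. For every integer $1\le t\le\min\{|X|,|Y|\}$,
\[
\sum_{s\in\Fp}\min\{t,r(s)\}\ge t\min\{p,|X|+|Y|-t\}.
\]
\end{theorem}

\begin{theorem}[Freiman; see {\cite[Theorem 2.11]{Nat}}]\label{thm:freiman}
If $Z\subseteq\Fp$ is non-empty, $|Z|\le p/35$ and $|2Z|\le2.4|Z|-3$, then $Z$ lies in an arithmetic progression with at most $|2Z|-|Z|+1$ terms.
\end{theorem}

\begin{theorem}[{\cite[Theorem 27]{BLT}}]\label{thm:blt}
For every $\varepsilon>0$ there is $\delta>0$ such that for every $\alpha>0$ there is an integer $\kappa$ with the following property. Let $X,Y\subseteq\Fp$ satisfy $\min\{|X|,|Y|\}\ge2$, $\alpha|Y|\le|X|\le\alpha^{-1}|Y|$ and $|X|+|Y|\le(1-\varepsilon)p$. Define $r$ by
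\[
\max_{Y'\subseteq Y,\ |Y'|\le\kappa}|X+Y'|=|X|+|Y|-1+r .
\]
If $r\le\delta\min\{|X|,|Y|\}$, then $Y$ lies in an arithmetic progression with $|Y|+r$ terms.
\end{theorem}

We also use the standard consequence of the pigeonhole principle that, for $p>4^n$, every set of $n$ residues has a non-zero dilate inside $(-p/4,p/4)$.

Finally, for $Y\subseteq\Fp$ put
\[
f_Y(x)=|(Y+x)\setminus Y| .
\]
This function is even and subadditive, and it does not change when $Y$ is replaced by its complement.

\section{Proofs}\label{sec:proofs}

We first prove \eqref{eq:main} for sets that lift to the integers, by averaging the monotone paths used in~\cite[Theorem 1.5]{Ouy}.

\begin{lemma}\label{lem:path}
Let $A,B,C\subseteq\Fp$ be non-empty, and let every element of $B$ have degree at most $\D$. If $\operatorname{diam}B+\operatorname{diam}C<p$, then \eqref{eq:main} holds.
\end{lemma}

\begin{proof}
Lift $B$ and $C$ to intervals of integers realizing their diameters. Let $y_-$ and $y_+$ be the least and greatest elements of $B$. For $z\in C$, consider the pairs
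\[
(y_-,z')\quad(z'<z),\qquad (y,z)\quad(y\in B),\qquad (y_+,z')\quad(z'>z),
\]
where $z'\in C$. These $b+c-1$ pairs have distinct sums modulo $p$. Hence at least $(b+c-1)+a-p=d-1$ of the sums lie in $-A$, and each such pair gives a solution.

Now sum over $z\in C$. A solution with $y\notin\{y_-,y_+\}$ is counted once. There are at most $2\D$ other solutions, each counted at most $c$ times. Therefore $c(d-1)\le T+2\D(c-1)$, which is \eqref{eq:main}.
\end{proof}

The next lemma finds many almost empty intervals for a set that is nearly invariant under a much smaller set. Subadditivity of $f_Y$ was combined with Freiman's rectification in a related way by Lev~\cite{Lev2}.

\begin{lemma}\label{lem:windows}
For $L\ge1$ and $\eta>0$ there are constants $M$ and $K_0$ such that the following holds. Let $X,Y\subseteq\Fp$ satisfy $|X|=k\ge2$ and $K_0k\le|Y|\le2p/3$. Suppose that $f_Y(x)\le Lk$ for all $x\in X-X$. Then, after dilating both sets by the same non-zero factor, there is an integer $m\le Mk$ such that $\operatorname{diam}X\le m$ and
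\[
|Y\cap[s,s+2m]|\le\eta k
\]
for at least $p/4$ values of $s\in\Fp$.
\end{lemma}

\begin{proof}
Implied constants depend only on $L$ and $\eta$, and $K_0$ is large in terms of them. Write $f=f_Y$ and $n=\min\{|Y|,p-|Y|\}$, so that $K_0k/2\le n\le p/2$.

The numbers $n-f(x)$ are non-negative and have sum $n^2$. Thus at most $4n/3<p$ residues satisfy $f(x)\le n/4$. Suppose that $f\le t$ on a non-empty set $Z$, where $1\le t\le n/4$, and put $j=\lfloor n/(4t)\rfloor\ge n/(8t)$. Then $f\le n/4$ on $jZ$, so the Cauchy--Davenport theorem gives $j(|Z|-1)\le4n/3$. Consequently
\begin{equation}\label{eq:level}
|Z|\le12t .
\end{equation}

Let $Z_i$ be the $2^i$-fold sumset of $X-X$. We have $f\le2^iLk$ on $Z_i$. By the Cauchy--Davenport theorem and \eqref{eq:level},
\[
2^i(k-1)+1\le|Z_i|\le12\cdot2^iLk
\]
whenever $2^iLk\le n/4$. Hence there is an index $4\le i=O(1)$ with $|Z_{i+1}|\le2.2|Z_i|$. Put $Z=Z_i$. Then $17\le|Z|=O(k)$, so $|2Z|\le2.4|Z|-3$ and $|Z|\le p/35$.

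By Theorem~\ref{thm:freiman}, after a dilation $Z$ lies in an interval of $m+1\le1.4|Z|$ residues. In particular $16\le m=O(k)$. Since $Z$ contains a translate of $X$, we have $\operatorname{diam}X\le m$.

If $|x|\le m/4$, then $Z$ and $Z+x$ lie in a common interval of fewer than $2|Z|$ residues, so they intersect. Thus $x\in Z-Z$ and $f(x)=O(k)$. By subadditivity, $f(x)=O(k)$ for all $|x|\le2m$.

Put $w=2m+1$ and $\beta(s)=|Y\cap[s,s+2m]|$. Then
\[
\sum_s\beta(s)\big(w-\beta(s)\big)=\sum_{i,j\in[0,2m]}f(i-j)=O(kw^2).
\]
It follows that only $O(k)$ values of $s$ satisfy $\eta k<\beta(s)\le0.95w$. Since $\sum_s\beta(s)=w|Y|$, at most $|Y|/0.95<0.71p$ values satisfy $\beta(s)>0.95w$. This leaves at least $0.29p-O(k)\ge p/4$ values with $\beta(s)\le\eta k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
We start with the bound $T\ge d-1$. If some element of $B$ has degree $0$, then $A+C\ne\Fp$. By the Cauchy--Davenport theorem at most $p-a-c+1$ elements of $B$ have degree $0$, which gives the bound. Otherwise, every element of $B$ has degree at least $\max\{1,a+c-p\}=\max\{1,d-b\}$, and $b\max\{1,d-b\}\ge d-1$. In particular, \eqref{eq:main} holds if $d\le2\D+1$ or $c=1$.

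Suppose that \eqref{eq:main} fails. Keeping $A$ and $B$ fixed, choose a counterexample with $C$ minimal. Then $d\ge2\D+2$. Since $d\le c+\D$, we also have
\begin{equation}\label{eq:c}
c\ge\D+2 .
\end{equation}
For $z\in C$, minimality gives $T-\deg z\ge(c-1)(d-2-2\D)+2\D$. Comparing this with the failure of \eqref{eq:main}, we get
\begin{equation}\label{eq:deg}
\deg z<c+d-2-2\D\le2c\qquad(z\in C).
\end{equation}
The degree condition on $B$ implies $a+c\le p+\D$. Together with $a+b\le p+\D$ and $b,c\le a$, this gives $b,c\le2p/3$.

We will show that, after a dilation,
\begin{equation}\label{eq:goal}
\operatorname{diam}B+\operatorname{diam}C<p\qquad\text{or}\qquad\operatorname{diam}B+\operatorname{diam}A<p .
\end{equation}
This contradicts Lemma~\ref{lem:path}. In the second case we apply that lemma with $A$ and $C$ exchanged, and use $a\ge c$ and $d-1-2\D>0$. As \eqref{eq:goal} is trivial for $b=1$, assume $b\ge2$.

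Put $L=4\D+1$ and $\eta=1/(2\D+4)$. Let $M,K_0$ be given by Lemma~\ref{lem:windows}, and let $K\ge K_0$ be large in terms of $M$ and $\D$.

\medskip
\noindent\textbf{Case 1:} $b\ge Kc$ or $c\ge Kb$.

Let $X$ be the smaller of $B,C$, let $Y$ be the larger, and put $k=|X|$. Every element of $X$ has degree at most $2\D k$, by hypothesis if $X=B$ and by \eqref{eq:deg} if $X=C$. Note that $p-a-|Y|=k-d\le k$.

For $x,x'\in X$, the set $Y+\{x,x'\}$ has $|Y|+f_Y(x-x')$ elements, of which at most $4\D k$ lie in $-A$. Hence
\[
f_Y(x-x')\le p-a-|Y|+4\D k\le Lk .
\]
Apply Lemma~\ref{lem:windows}, and translate so that $0\in X\subseteq[0,m]$. The size of $Y\cap(-A)$ is the degree of $0\in X$. Therefore
\[
N=\Fp\setminus\big(Y\cup(-A)\big)\qquad\text{satisfies}\qquad|N|\le(2\D+1)k .
\]

Call $y\in Y$ \emph{heavy} if $\deg y\ge(1-2\eta)k=\frac{\D+1}{\D+2}\,k$. If $Y=B$, there are no heavy elements, by \eqref{eq:c}. If $Y=C$, there are at most $2\D$, since $T\le\D k$.

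The number of intervals $[s,s+2m]$ containing a heavy element or more than $\eta k$ elements of $N$ is at most
\[
(2m+1)\Big(2\D+\frac{2\D+1}{\eta}\Big).
\]
This is less than $p/4$, because $m\le Mk$ and $p\ge Kk$. So some interval $[s,s+2m]$ contains no heavy element, at most $\eta k$ elements of $N$, and at most $\eta k$ elements of $Y$. All but at most $2\eta k$ of its points lie in $-A$.

If $y\in Y\cap[s,s+m]$, then $y+X$ lies in this interval, so $y$ is heavy. This is impossible. Thus $Y$ misses $m+1$ consecutive residues, and $\operatorname{diam}X+\operatorname{diam}Y<p$, as required.

\medskip
\noindent\textbf{Case 2:} $b/K<c<Kb$.

From now on, implied constants depend only on $\D$. We may assume that $b$ is large in terms of $\D$. Indeed, if $b$ is bounded, then $p>4^{b+c}$ for large $p$. A dilate of $B\cup C$ then lies in $(-p/4,p/4)$, which gives \eqref{eq:goal}.

Apply Theorem~\ref{thm:pollard} to $A,C$ with $t=\lceil\sqrt b\,\rceil$. Since $a+c-t\le p$, we obtain
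\[
t(a+c-t)\le t(p-b)+T .
\]
As $T\le\D b$, this gives $d\le t+T/t=O(\sqrt b)$. Hence $b+c\le\frac23(p+d)\le\frac34p$.

Take $\kappa$ from Theorem~\ref{thm:blt} with $\varepsilon=1/4$ and $\alpha=1/K$. For $B'\subseteq B$ with $|B'|\le\kappa$, at most $\kappa\D$ elements of $C+B'$ lie in $-A$. Thus
\[
|C+B'|\le p-a+\kappa\D\le b+c-1+\kappa\D .
\]
By Theorem~\ref{thm:blt}, after dilating and translating we have $B\subseteq[0,\ell]$, where $h=\ell+1-b\le\kappa\D=O(1)$.

If $A$ or $C$ misses $\ell+1$ consecutive residues, then \eqref{eq:goal} holds. Suppose instead that both sets meet every interval of $\ell+1$ residues.

Call $(x,z)\in A\times C$ \emph{close} if $-x-z\in[0,\ell]$. Every element of $A$ or $C$ belongs to a close pair. It belongs to at most $h$ close pairs that do not give solutions. Therefore $a\le T+hc=O(b)$, and so $p\le a+b+c=O(b)$.

Choose minimal subsets $A_1\subseteq A$ and $C_1\subseteq C$ that still meet every interval of $\ell+1$ residues. By minimality, no such interval contains three elements of either subset. Thus $|A_1|,|C_1|=O(1)$.

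Every $x\in A$ forms a close pair with some element of $C_1$, so at least $a-h|C_1|$ solutions have $z\in C_1$. In the same way, at least $c-h|A_1|$ solutions have $x\in A_1$. At most $|A_1||C_1|$ solutions are of both kinds. We conclude that
\begin{equation}\label{eq:last}
\D b\ge T\ge a+c-O(1).
\end{equation}
If $\D=1$, then $a+c\ge b+b/K$. If $(\D+2)b\le p$, then $a+c=p-b+d\ge(\D+1)b$. In both cases \eqref{eq:last} is false for large $b$. This establishes \eqref{eq:goal} and completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:delta} and of the lower bound in Theorem~\ref{thm:exact}]
Put $C=-\big(\Fp\setminus(A\rplus B)\big)$, which we may assume is non-empty. Every solution $(x,y,z)$ has $(x,y)\in\R$. Hence each element of $B$ has degree at most $\D$, and $T\le\D b$. Also
\[
|A\rplus B|=p-c=a+b-d .
\]

If $c\le a$, Theorem~\ref{thm:count} applies directly. Suppose that $c>a$. Every element of $A$ has degree at least $b+c-p$, so $a(b+c-p)\le\D b\le\D a$. Thus $b+c\le p+\D$, and Theorem~\ref{thm:count} applies with $A$ and $C$ exchanged. In both cases,
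\begin{equation}\label{eq:final}
\min\{a,c\}\,(d-1-2\D)\le\D(b-2).
\end{equation}

For Theorem~\ref{thm:delta}, suppose that $d\ge3\D+1$. Then $c=p-a-b+d>b$, so the left side of \eqref{eq:final} is at least $\D b$. This is a contradiction, and so $d\le3\D$.

For Theorem~\ref{thm:exact}, take $\D=1$. Since $\lambda\ge0$, we may assume $d\ge4$. Then \eqref{eq:final} gives $\min\{a,c\}\le b-2<a$, so the minimum is $c$. As $c=(d-3)+p-a-b+3$, inequality \eqref{eq:final} says that $d-3$ satisfies the inequality defining $\lambda$. Hence $d\le3+\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:conj}]
The first assertion is the case $\D=1$ of Theorem~\ref{thm:delta}, where we take $p_0\ge\max\{2,p_0(1)\}$. For non-empty $B$, the condition $|A|+p_0|B|\le p$ implies both $p\ge p_0$ and $|A|+2|B|\le p$. This gives the second assertion.
\end{proof}

\section{Constructions}\label{sec:constr}

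The extremal examples for Theorem~\ref{thm:exact} are a small adjustment of Lev's construction~\cite{Lev}, as presented in~\cite[Theorem 1.11(i)]{Ouy}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:exact}]
Put $k=p-a-b+3+\lambda$, so that $k\lambda\le b-2$. The interval $I=[1-k,b-1]$ has $b+k-1=p-a+\lambda+2\le p$ elements. Define
\[
A=(\Fp\setminus I)\cup\{1-k,\ b-1\}\cup\{1+ik:0\le i<\lambda\},\qquad B=-[0,b-1],\qquad C=[0,k-1].
\]
Then $|A|=a$ and $|B|=b$. For $x\notin I$, the set $x+C$ misses $[0,b-1]$. For the other elements $x\in A$, the intersections of $x+C$ with $[0,b-1]$ are
\[
\{0\},\qquad\{b-1\},\qquad[1+ik,(i+1)k]\quad(0\le i<\lambda).
\]
These sets are pairwise disjoint, so every $y\in B$ occurs in at most one solution $(x,y,z)$. Let $\R$ assign this $x$ to $y$, and assign any element of $A$ if there is no such solution. Then $A\rplus B$ misses $-C$, and $|A\rplus B|\le p-k=a+b-3-\lambda$.
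\end{proof}

Ouyang's example with loss $5\D/2$ has a single gap in $A$. We use two gaps, near one third and two thirds of its length. For the translates of $A$ that would otherwise meet too many deleted sums, one of the gaps then falls on a block of deleted sums.

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Put $m=\lfloor(2\D-1)/7\rfloor\ge1$ and $j=\lceil(m+1)/2\rceil$, so that $3m+j\le\D$. Take any integer $u\ge100\D$, and let $v=2u-j$ and $n=u+v-m-1$. Define
\[
B=[0,n],\qquad H=[u,u+m)\cup[v,v+m),\qquad A=[0,n+2m]\setminus H .
\]
Then $|A|=|B|=n+1$ and $A+B=[0,2n+2m]$. Let
\begin{gather*}
P=[u,u+2m)\cup[v,v+m),\qquad Q=[u,u+m)\cup[v-m,v+m),\\
F=[0,\D-m)\ \cup\ P\ \cup\ (n+Q)\ \cup\ (2n+3m-\D,\ 2n+2m],
\end{gather*}
and put $\R=\{(x,y)\in A\times B:x+y\in F\}$. Since $|F|=2\D+4m$, we have
\[
|A\rplus B|=2n+2m+1-|F|=|A|+|B|-1-2\D-2m .
\]

It remains to show that $|(A+y)\cap F|\le\D$ for every $y\in B$. The sets $A$, $B$ and $F$ are symmetric about $(n+2m)/2$, $n/2$ and $n+m$ respectively. So we may assume $y\le n/2$. Write $W=[y,y+n+2m]$, so that $A+y=W\setminus(H+y)$.

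\emph{Range $0\le y\le2m$.} The set $W\cap F$ consists of $P$ and of $\D-m-y$ points of the first interval of $F$. The set $H+y$ contains $2m-y$ points of $P$. Hence
\[
|(A+y)\cap F|\le3m+(\D-m-y)-(2m-y)=\D .
\]

\emph{Range $2m<y<u-2m$.} Here $|W\cap F|\le(\D-3m)+|P|=\D$.

\emph{Range $u-2m\le y\le u+2m$.} Write $y=u+s$, and let $e$ be the distance from $s$ to $[-m-1,0]$. The interval $W$ meets $F$ only in $[u,u+2m)$, $[v,v+m)$ and $n+[u,u+m)$. It contains $2m-\max\{s,0\}$, $m$ and $\min\{m,s+2m+1\}$ of their points respectively. Thus $|W\cap F|=4m-e$.

Both endpoints of $[-m-1,0]$ are within distance $j$ of $-j$, so $|s+j|\le j+e$. The translated gap $[u,u+m)+y$ therefore contains at least $m-|s+j|\ge m-j-e$ points of $[v,v+m)$. It follows that
\[
|(A+y)\cap F|\le(4m-e)-(m-j-e)=3m+j\le\D .
\]

\emph{Range $u+2m<y\le n/2$.} Here $|W\cap F|=2m\le\D$.

This proves the displayed formula of the theorem. For $\D=11$ we have $2m=6>\lfloor\D/2\rfloor$. For $\D\ge29$ we have $2m\ge2(2\D-7)/7>\D/2$.
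\end{proof}

\section{Concluding Remarks}

We have not proved Conjecture~\ref{conj:Fp} for the finitely many primes below $p_0$. Our argument needs $p$ to be large, and the cited stability theorem gives no practical value of $p_0$. A proof for all primes would be of particular interest, since the conjecture contains the Erd\H{o}s--Heilbronn bound for sets of size at most $p/3$.

For large $\D$, Theorem~\ref{thm:Z} and~\cite[Theorem 1.5(i)]{Ouy} place the optimal coefficient of $\D$ in the integers between $18/7$ and $3$. We have no reason to believe that either endpoint is the correct value. We also do not know whether the condition $(\D+2)|B|\le p$ in Theorem~\ref{thm:delta} is needed when $\D\ge2$. It is used only to contradict \eqref{eq:last}.

\begin{thebibliography}{99}
\small
\bibitem{ANR} N. Alon, M. B. Nathanson and I. Z. Ruzsa, Adding distinct congruence classes modulo a prime, \emph{Amer. Math. Monthly} 102 (1995), 250--255.
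\bibitem{BLT} B. Bollob\'as, I. Leader and M. Tiba, Large sumsets from small subsets, arXiv:2204.07559.
\bibitem{CGG} P. Candela, D. Gonz\'alez-S\'anchez and D. J. Grynkiewicz, On sets with small sumset and $m$-sum-free sets in $\Z/p\Z$, arXiv:1909.07967.
\bibitem{DH} J. A. Dias da Silva and Y. O. Hamidoune, Cyclic spaces for Grassmann derivatives and additive theory, \emph{Bull. London Math. Soc.} 26 (1994), 140--146.
\bibitem{FLPZ} J. Fox, S. Luo, H. T. Pham and Y. Zhou, Small subsets with large sumset: beyond the Cauchy--Davenport bound, \emph{Combin. Probab. Comput.} 33 (2024).
\bibitem{Lev} V. F. Lev, Restricted set addition in groups, II. A generalization of the Erd\H{o}s--Heilbronn conjecture, \emph{Electron. J. Combin.} 7 (2000), R4.
\bibitem{Lev2} V. F. Lev, Translation invariance in groups of prime order, arXiv:0912.0721.
\bibitem{Nat} M. B. Nathanson, \emph{Additive Number Theory: Inverse Problems and the Geometry of Sumsets}, Springer, 1996.
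\bibitem{Ouy} M. Ouyang, On restricted sumsets with bounded degree relations, arXiv:2503.09121.
\bibitem{Pol} J. M. Pollard, A generalisation of the theorem of Cauchy and Davenport, \emph{J. London Math. Soc.} (2) 8 (1974), 460--462.
\end{thebibliography}

\end{document}
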